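\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KX}{K\mathcal{X}}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\UBC}{\mathbf{UBC}}
\newcommand{\CM}{\mathbf{CM}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
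\newcommand{\Yo}{\mathrm{Yo}}
\newcommand{\cass}{\mathrm{cass}}
\newcommand{\strg}{\mathrm{strg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title{Ghost unitaries on coarse cone quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We give a short proof of U.~Bunke's theorem that the motivic coarse assembly map is not an equivalence for the cone quotient $\cO^{\infty}(X)//G$ of a free action with a spectral gap. We write down a unitary whose class is not in the image of the assembly map for coarse $K$-homology. A coaction and a Clifford symmetry reduce this assertion to the fact that the unilateral shift has non-zero index. The proof uses neither transfers nor an $L^{2}$-index theorem, and it does not need the Lipschitz and dimension hypotheses of the original statement.
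\end{abstract}

\tableofcontents

\section{Introduction}

The warped cones of J.~Roe \cite{Roe} turn the dynamics of a group action into large-scale geometry. In \cite{Bu}, U.~Bunke studies them using the categories $\BC$ of bornological coarse spaces and $\UBC$ of uniform bornological coarse spaces from \cite{BE}, \cite{BEass}. For a $G$-object $X$ of $\UBC$ he forms the cone-at-infinity $\cO^{\infty}(X)$ and adds the graphs of the elements of $G$ to its coarse structure. The result is the cone quotient $\cO^{\infty}(X)//G$.

Let $\Yo:\BC\to\CM$ be the universal coarse homology theory, and let $\CM_{\cass}$ consist of the motives on which the motivic coarse assembly map $\mu$ of \cite{BEass} is an equivalence. Coarse $K$-homology $\KX$ is a strong coarse homology theory \cite{BE}, \cite{BEK}, so it can be applied to $\mu$. For $Y$ in $\BC$ this gives a homomorphism
\begin{equation}\label{assembly}
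\mu_{\KX,Y}:\pi_{2}\KX(\cO^{\infty,\strg}\bP(Y))\to\pi_{1}\KX(Y)\ ,
\end{equation}
which is bijective if $\Yo(Y)$ belongs to $\CM_{\cass}$. We recall its description in Section~\ref{sec-ass}.

Let $G$ be a countable group, and let $X$ be in $\Fun(BG,\UBC)$.

\begin{theorem}\label{main}
Assume:
\begin{enumerate}
\item\label{a-bdd} The bornology and the coarse structure of $X$ are the maximal ones.
\item\label{a-tb} The uniform space $X$ is totally bounded.
\item\label{a-scale} The uniform structure of $X$ has a countable base (a uniform scale).
\item\label{a-free} The action is uniformly free, i.e., the graph of every non-trivial element of $G$ is disjoint from some uniform entourage.
\item\label{a-exact} The $C^{*}$-algebra $C^{*}_{r}(G)$ is exact.
\item\label{a-gap} There is a non-atomic $G$-invariant Borel probability measure $\nu$ on $X$ for which the action is ergodic and has a spectral gap.
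\end{enumerate}
Then the map \eqref{assembly} is not surjective for $Y=\cO^{\infty}(X)//G$. In particular, the motive $\Yo(\cO^{\infty}(X)//G)$ is not in $\CM_{\cass}$.
\end{theorem}

Let $\rho$ denote the representation of $G$ on $L^{2}(X,\nu)$. Assumption \ref{main}.\ref{a-gap} provides a finite symmetric subset $S$ of $G$ and $\kappa>0$ such that
\begin{equation}\label{gap}
\sum_{s\in S}\|f-\rho(s)f\|^{2}\ge\kappa^{2}\|f\|^{2}\qquad\text{whenever}\quad\int_{X}f\,d\nu=0\ .
\end{equation}
Assumption \ref{main}.\ref{a-exact} says that the minimal tensor product with $C^{*}_{r}(G)$ preserves short exact sequences of $C^{*}$-algebras. All tensor products of $C^{*}$-algebras below are minimal.

Theorem \ref{main} contains the main theorem \cite[Thm.~1.3]{Bu}. There, $G$ is assumed to be finitely generated and of finite asymptotic dimension. Such a group has Property~A \cite{HR}, and Property~A implies that $C^{*}_{r}(G)$ is exact \cite{Oz}. Our other assumptions are all made in \cite{Bu}. That paper also requires that $\nu$ has full support, and that every uniform scale is dominated by a Lipschitz scale of finite Assouad--Nagata dimension. We do not need these two conditions.

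\begin{ex}
Let $G$ be a finitely generated non-abelian free subgroup of $SU(2)$ whose elements have algebraic entries. Its translation action on $SU(2)$ has a spectral gap \cite{BG}, so Theorem \ref{main} applies. The theorem also applies to the product of this action with the Bernoulli shift on $[0,1]^{G}$. Indeed, the complement of $L^{2}(SU(2))$ in $L^{2}(SU(2)\times[0,1]^{G})$ is a multiple of the regular representation. This second space is infinite-dimensional and is not covered by \cite{Bu}. \hB
\end{ex}

The proof in \cite{Bu} follows C.~Kitsios, T.~Schick and F.~Vigolo \cite{KSV}, who treat the classical assembly map for actions of groups with Property~A on closed manifolds. Both papers pass from the cone to a sequence of its level sets by an exponential Mayer--Vietoris decomposition. On this sequence they compare two traces of the Dru\c{t}u--Nowak projection \cite{DN}, using the method of N.~Higson (see \cite{HLS}, \cite{WY}). In \cite{Bu} the comparison requires estimates of bounded geometry and asymptotic dimension, the transfers along branched coarse coverings from \cite{Bucov}, and an extension of the $L^{2}$-index theorem of \cite{Bucov} to sequence spaces.

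The present proof needs none of these tools. We stay on the cone and consider the unitary $u$ which moves the constant function on each level to the next level, and which is the identity on the orthogonal complement of these functions. If $[u]$ were in the image of \eqref{assembly}, then $u$ would be homotopic to $1$ over the cone of a Rips complex. Controlled operators over that cone are graded by $G$. We can therefore twist them by tensor powers of the regular representation, and every non-trivial twist sends $u$ to $1$. An explicit symmetry exchanges the even twists with the odd ones, up to operators concentrated near the base of the cone. Only the untwisted copy of $u$ fails to cancel, and its Fredholm index gives a contradiction. Apart from the definitions of $\KX$ and $\mu$, the argument uses only textbook facts about uniform spaces and $C^{*}$-algebras.

Several ideas are borrowed. That a spectral gap produces a ghost projection, and that twisting by the regular representation kills it, is the principle of \cite{HLS}, \cite{WY} and \cite{DN}. The suggestion that the obstruction in odd degree should be a ``ghost unitary'' is made informally in \cite{KSV}. Proposition \ref{coaction}.\ref{co-ex} adapts a theorem of R.~Exel on graded $C^{*}$-algebras \cite[Thm.~3.3]{Ex}. The symmetry is the Clifford algebra formula for products in $K$-theory \cite{ABS}, used as in the classical proof that reduced $K$-theory classes are nilpotent. It takes over the role of the $L^{2}$-index theorem. A related use of tensor powers of the regular representation is the idempotent defined by the group trace in \cite{AAS}.

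The paper is organized as follows.

In Section \ref{sec-deg} we split the entourages of the cone quotient into pieces labelled by group elements. In Section \ref{sec-ass} we extract from the definition of $\mu$ the one consequence that we need.

The twists are constructed in Section \ref{sec-co}, and the symmetry in Section \ref{sec-cl}.

In Section \ref{sec-proof} we deduce Theorem \ref{main} from the existence of the unitary $u$. This unitary is constructed in Section \ref{sec-u}, the only place where the measure is used.

\section{The coarse structure of the cone quotient}\label{sec-deg}

From now on $X$ satisfies the assumptions of Theorem \ref{main}, and $Y:=\cO^{\infty}(X)//G$. A uniform structure with a countable base is induced by a pseudo-metric \cite[Ch.~6]{Ke}, and we fix such a pseudo-metric $d$ on $X$. Then $(X,d)$ is totally bounded and $G$ acts by uniformly continuous maps. Uniform freeness gives
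\begin{equation}\label{free}
\inf_{x\in X}d(gx,hx)>0\qquad\text{for all }g\ne h\text{ in }G\ .
\end{equation}

The underlying set of $Y$ is $\Z\times X$. We call $n$ the level of the point $(n,x)$. A subset is bounded if it meets only finitely many levels. The coarse structure is generated by the graphs of the maps $(n,x)\mapsto(n+r,x)$ for $r$ in $\Z$ and $(n,x)\mapsto(n,gx)$ for $g$ in $G$, and by all sets of pairs $((n,x'),(n,x))$ on which $d(x',x)$ tends uniformly to zero as $n\to+\infty$.

Let $W$ be a subset of $Y\times Y$, and let $g$ be in $G$.

\begin{ddd}\label{degree}
The set $W$ has degree $g$ if, for the pairs $((n',x'),(n,x))$ in $W$, the difference $n'-n$ is bounded and $d(x',gx)$ tends uniformly to zero as $n\to+\infty$.
\end{ddd}

\begin{lem}\label{calculus}\mbox{}
\begin{enumerate}
\item\label{c-mult} If $W$ and $W'$ have degrees $g$ and $h$, then $W\circ W'$ has degree $gh$ and $W^{-1}$ has degree $g^{-1}$.
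\item\label{c-two} If $W$ has two different degrees, then the levels occurring in $W$ are bounded above.
\item\label{c-ent} The coarse entourages of $Y$ are the finite unions of sets that have a degree.
\item\label{c-part} For every coarse entourage $W$ there is a finite partition $(Y_{1},\dots,Y_{k})$ of $Y$ such that each $W\cap(Y_{i}\times Y_{j})$ has a degree, and has degree $e$ if $i=j$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion \ref{c-mult} follows from the uniform continuity of $g$ and $g^{-1}$, and Assertion \ref{c-two} from \eqref{free}.

Each generator of the coarse structure has a degree. By Assertion \ref{c-mult} the finite unions in Assertion \ref{c-ent} form a coarse structure, so every entourage is such a union. Conversely, a set of degree $g$ is contained in the composition of finitely many shifts in the level (taken as a union), a generator of the last kind, and the graph of $g$.

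For Assertion \ref{c-part} write $W=\bigcup_{g\in F}W_{g}$, where $F$ is finite and contains $e$, and $W_{g}$ has degree $g$. Choose $\eta>0$ such that $d(gx,hx)\ge6\eta$ for all $x$ and all $g\ne h$ in $F$. Choose a finite partition $(X_{j})_{j}$ of $X$ with $\diam(gX_{j})<\eta$ for all $g$ in $F$, and set $Y_{j}:=\Z\times X_{j}$. Finally, choose $m$ such that $d(x',gx)<\eta$ on the part of $W_{g}$ where $n\ge m$, for all $g$ in $F$. If this part of $W_{g}$ meets $Y_{i}\times Y_{j}$, then $d(x',gx)<3\eta$ for all $x'$ in $X_{i}$ and $x$ in $X_{j}$. For given $i,j$ this can hold for at most one $g$ in $F$, and for $i=j$ only for $g=e$.
\end{proof}

\section{The coarse assembly map}\label{sec-ass}

We first recall coarse $K$-homology from \cite[Ch.~8]{BE}. For $Z$ in $\BC$, the spectrum $\KX(Z)$ is the $K$-theory of a $C^{*}$-category $\bV(Z)$. Its objects are the Hilbert spaces $H=\bigoplus_{z\in Z}H_{z}$ whose part over each bounded subset is finite-dimensional. The support $\supp(T)$ of a bounded operator $T$ is the set of pairs $(z',z)$ for which the matrix entry $H_{z}\to H_{z'}$ is non-zero. The operator is controlled if its support is a coarse entourage, and the morphisms of $\bV(Z)$ are the norm limits of controlled operators. A morphism in $\BC$ acts by pushing forward the decomposition of $H$.

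A unitary $u$ in $\End(H')$ defines a class $[u]$ in $\pi_{1}\KX(Z)$. The $K$-groups of $\bV(Z)$ are the filtered colimits of those of the algebras $\End(H_{1}\oplus\dots\oplus H_{r})$ over the finite sets of objects. Hence, if $[u]=0$, then there is an object $H''$ such that $u\oplus1$ is connected to $1$ in the unitary group of $\End(H'\oplus H'')$.

Let $U$ be a symmetric coarse entourage of $Y$ containing the diagonal, and let $Y_{U}$ be $Y$ with the coarse structure generated by $U$. The Rips complex $P_{U}(Y)$ carries the spherical path metric $d_{P}$. Its bornology is generated by the subcomplexes $P_{U}(B)$ for bounded $B$. We use spherical coordinates on the simplices. Thus a point of $P_{U}(Y)$ is a non-negative unit vector $\zeta$ in $\ell^{2}(Y)$ whose support is finite and satisfies $\supp(\zeta)\times\supp(\zeta)\subseteq U$. We have $\|\zeta'-\zeta\|\le d_{P}(\zeta',\zeta)$. In particular, points at distance at most $1$ are not orthogonal, so they have a common vertex. Therefore
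\begin{equation}\label{common}
d_{P}(\zeta',\zeta)\le1\quad\Longrightarrow\quad\supp(\zeta')\times\supp(\zeta)\subseteq U^{2}\ .
\end{equation}

The cone over the Rips complex is the subspace
\[
Z_{U}:=\nat\times P_{U}(Y)\subseteq\cO^{\infty}(P_{U}(Y))\ .
\]
We write its points as $(t,\zeta)$. The sets $\{0,\dots,m\}\times P_{U}(B)$ are bounded for bounded $B$. On every coarse entourage of $Z_{U}$ the functions $t'-t$ and $d_{P}(\zeta',\zeta)$ are bounded, and the latter tends uniformly to zero as $t\to\infty$. The inclusion of the vertices at $t=0$ is a morphism $\iota:Y_{U}\to Z_{U}$.

Let $U_{0}$ be a coarse entourage of $Y$, and let $c$ be in $\pi_{1}\KX(Y_{U_{0}})$.

\begin{lem}\label{dies}
If the image of $c$ in $\pi_{1}\KX(Y)$ lies in the image of \eqref{assembly}, then $\iota_{*}c=0$ in $\pi_{1}\KX(Z_{U})$ for some $U$ containing $U_{0}$.
\end{lem}

\begin{proof}
By definition \cite[Def.~9.7]{BEass}, the map \eqref{assembly} is the filtered colimit over $U$ of the cone boundaries
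\[
\pi_{2}\KX(\cO^{\infty}(P_{U}(Y)))\xrightarrow{\ \partial\ }\pi_{1}\KX(P_{U}(Y))\cong\pi_{1}\KX(Y_{U})\ .
\]
The colimit of the targets is $\pi_{1}\KX(Y)$ by $u$-continuity. So the image of $c$ in $\pi_{1}\KX(Y_{U})$ is a cone boundary for some $U$. The map $\partial$ is the Mayer--Vietoris boundary for the decomposition into $\{t\le0\}$ and $Z_{U}=\{t\ge0\}$. Hence $\iota_{*}\circ\partial=0$.
\end{proof}

\section{The coaction}\label{sec-co}

In this section and the next we fix $U$ and an object $H$ of $\bV(Z_{U})$, and we set $A:=\End(H)$. For every point $z=(t,\zeta)$ of $Z_{U}$ we choose a vertex
\[
y(z)=(n(z),x(z))\in\supp(\zeta)\ .
\]
Since $d_{P}$ is a path metric, \eqref{common} shows that $y:Z_{U}\to Y$ is controlled. We regard $t$ and $n$ as functions on $Z_{U}$. Bounded functions on $Z_{U}$ act on $H$ by multiplication and belong to $A$. We write $\chi_{\{\dots\}}$ for characteristic functions and define
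\[
I:=\{T\in A\mid\lim_{m\to\infty}\|T\chi_{\{t\ge m\}}\|=0\}\ ,\qquad
J:=\{T\in A\mid\lim_{m\to\infty}\|T\chi_{\{n\ge m\}}\|=0\}\ .
\]
These are closed two-sided ideals, since controlled operators change $t$ and $n$ by bounded amounts. We set $\bar A:=A/J$ and let $\bar I$ be the image of $I$ in $\bar A$. Elements of $A$ and their images in $\bar A$ are denoted by the same symbols.

The following commutator estimate is standard. Let $T$ be a controlled operator, and let $f:Z_{U}\to\R$ be bounded.

\begin{lem}\label{comm}
If $f(z')-f(z)$ tends uniformly to zero on $\supp(T)$ as $t(z)\to\infty$, then $[f,T]\in I$. The same holds with $n$ and $J$ in place of $t$ and $I$.
\end{lem}

\begin{proof}
It suffices to show that $\|[f,T]\|\le4\epsilon\|T\|$ if $|f(z')-f(z)|\le\epsilon$ on $\supp(T)$, and to apply this to $T\chi_{\{t\ge m\}}$ or $T\chi_{\{n\ge m\}}$. Let $q_{l}$ be the characteristic function of $\{l\epsilon\le f<(l+1)\epsilon\}$, and set $f_{0}:=\sum_{l}l\epsilon q_{l}$. Then $\|[f-f_{0},T]\|\le2\epsilon\|T\|$. Since $q_{l'}Tq_{l}=0$ for $|l'-l|>1$, we have
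\[
[f_{0},T]=\epsilon\sum_{l}q_{l+1}Tq_{l}-\epsilon\sum_{l}q_{l}Tq_{l+1}\ ,
\]
and each of the two sums has norm at most $\|T\|$.
\end{proof}

Let $A_{g}$ be the space of controlled operators $T$ for which $(y\times y)(\supp(T))$ has degree $g$. By Lemma \ref{calculus}.\ref{c-mult} we have $A_{g}A_{h}\subseteq A_{gh}$ and $A_{g}^{*}=A_{g^{-1}}$. By Lemma \ref{calculus}.\ref{c-part}, every controlled operator is a finite sum of blocks which lie in such spaces. Hence $\sum_{g}A_{g}$ is dense in $A$.

Let $\omega:G\to\Gamma$ be an injective homomorphism of groups, and let $\lambda$ denote the left regular representation.

\begin{prop}\label{coaction}\mbox{}
\begin{enumerate}
\item\label{co-ex} There is a unital $*$-homomorphism $\delta_{\omega}:A\to\bar A\otimes C^{*}_{r}(\Gamma)$ such that $\delta_{\omega}(T)=T\otimes\lambda(\omega(g))$ for $T$ in $A_{g}$.
\item\label{co-ghost} Let $p$ be a projection in $A$. Assume that for infinitely many $g$ there is a contraction $R$ in $A_{g}$ with $Rp=p$. Then $\delta_{\omega}(p)=0$.
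\end{enumerate}
\end{prop}

\begin{proof}
Let $a=(T_{g})_{g}$ be an element of the algebraic direct sum $\bigoplus_{g}A_{g}$, supported on a finite set $F$. The formulas
\[
\alpha(a):=\sum_{g}T_{g}\in A\ ,\qquad\beta(a):=\sum_{g}T_{g}\otimes\lambda(\omega(g))\in\bar A\otimes C_{r}^{*}(\Gamma)
\]
define $*$-homomorphisms on this graded $*$-algebra. Assertion \ref{co-ex} follows once we show that $\|\beta(a)\|\le\|\alpha(a)\|$.

Let $\tau$ be the canonical trace on $C_{r}^{*}(\Gamma)$, and set $\Theta:=\id\otimes\tau$. This map is positive and contractive. It is also faithful, because the basis vector at $e$ in $\ell^{2}(\Gamma)$ is cyclic for the right translations. Since $\omega$ is injective, $\Theta(\beta(a))=T_{e}$.

Choose $\eta>0$ with $d(gx,x)\ge2\eta$ for all $x$ and all $g$ in $F\setminus\{e\}$. By total boundedness there are finitely many uniformly continuous functions $\psi_{l}:X\to[0,1]$ with $\sum_{l}\psi_{l}^{2}=1$ whose supports have diameter less than $\eta$. We pull them back along $z\mapsto x(z)$. For $g\ne e$ the level is bounded above on the support of $\psi_{l}T_{g}\psi_{l}$, so this operator is in $J$. Moreover $[\psi_{l},T_{e}]\in J$ by Lemma \ref{comm}. Hence $\sum_{l}\psi_{l}\alpha(a)\psi_{l}=T_{e}$ in $\bar A$. The map $T\mapsto\sum_{l}\psi_{l}T\psi_{l}$ is unital and completely positive, hence contractive. We conclude that
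\begin{equation}\label{expect}
\|\Theta(\beta(a))\|\le\|\alpha(a)\|\qquad\text{for all }a\ .
\end{equation}

Now set $b:=\beta(a^{*}a)$, let $c>\|\alpha(a)\|^{2}$, and let $b_{c}$ be the positive part of $b-c$. For all $m$ we have $c^{m}b_{c}\le\|b\|\,b^{m}$. Applying $\Theta$, and using \eqref{expect} for $(a^{*}a)^{m}$, we get
\[
c^{m}\|\Theta(b_{c})\|\le\|b\|\,\|\alpha(a)\|^{2m}\ .
\]
Letting $m\to\infty$ gives $\Theta(b_{c})=0$, and so $b_{c}=0$. Thus $\|\beta(a)\|^{2}=\|b\|\le c$, which proves Assertion \ref{co-ex}.

For Assertion \ref{co-ghost}, let $\epsilon>0$ and choose $a$, supported on a finite set $F$, with $\|p-\alpha(a)\|\le\epsilon$. Choose $g$ and $R$ as in the assumption such that $g^{-1}\notin F$. Then $\Theta(\delta_{\omega}(R\alpha(a)))=0$, and therefore
\[
\|\Theta(\delta_{\omega}(p))\|=\|\Theta(\delta_{\omega}(Rp-R\alpha(a)))\|\le\epsilon\ .
\]
Since $\epsilon$ is arbitrary and $\Theta$ is faithful, $\delta_{\omega}(p)=0$.
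\end{proof}

\section{A Clifford symmetry}\label{sec-cl}

We apply Lemma \ref{calculus}.\ref{c-part} to $U^{2}$ and obtain a partition $(Y_{1},\dots,Y_{k})$ of $Y$. For all $i,j$ we fix a degree $h_{ij}$ of $W_{ij}:=U^{2}\cap(Y_{i}\times Y_{j})$, with $h_{jj}=e$. Let $\chi_{i}$ be the characteristic function of $y^{-1}(Y_{i})$, and define
\[
\phi_{j}(t,\zeta):=\|\zeta_{|Y_{j}}\|\ .
\]
Then $\sum_{j}\phi_{j}^{2}=1$. Each $\phi_{j}$ is $1$-Lipschitz in $\zeta$, so its image in $A/I$ is central by Lemma \ref{comm}.

In the $C^{*}$-algebra
\[
C:=M_{2}(C_{r}^{*}(G))^{\otimes k}\cong M_{2^{k}}(C_{r}^{*}(G^{k}))
\]
we consider the following unitaries, where $\sigma:=\diag(1,-1)$:
\[
\gamma:=\sigma^{\otimes k}\ ,\quad
\Lambda(g):=\begin{pmatrix}1&0\\0&\lambda(g)\end{pmatrix}^{\otimes k},\quad
c_{j}(h):=\sigma^{\otimes(j-1)}\otimes\begin{pmatrix}0&\lambda(h)^{*}\\\lambda(h)&0\end{pmatrix}\otimes1^{\otimes(k-j)}\ .
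\]
The unitary $c_{j}(h)$ is selfadjoint. It anticommutes with $\gamma$, and with $c_{l}(h')$ for all $l\ne j$ and all $h'$. Furthermore,
\begin{equation}\label{cliff}
\Lambda(g)c_{j}(h)=c_{j}(gh)\Lambda(g)\ .
\end{equation}

The matrix $\Lambda(g)$ is diagonal, and its entries are indexed by the subsets $D$ of $\{1,\dots,k\}$. The entry at $D$ is $\lambda(\omega_{D}(g))$, where $\omega_{D}(g)$ in $G^{k}$ has the component $g$ at the places in $D$ and $e$ elsewhere. The homomorphism $\omega_{D}$ is injective if $D\ne\emptyset$. Taking $\delta_{\omega_{D}}$ for these $D$, and $T\mapsto T\otimes1$ for $D=\emptyset$, we obtain a unital $*$-homomorphism
\[
\delta:A\to\bar A\otimes C\ ,\qquad\delta(T)=T\otimes\Lambda(g)\quad\text{for }T\text{ in }A_{g}\ .
\]
Its image commutes with $\gamma$. Let $E_{0}$ in $C$ be the diagonal matrix unit for $D=\emptyset$. Then $\gamma E_{0}=E_{0}$, and for $p$ as in Proposition \ref{coaction}.\ref{co-ghost} we have
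\begin{equation}\label{deltap}
\delta(Tp)=Tp\otimes E_{0}\qquad\text{for all }T\text{ in }A\ .
\end{equation}

We define
\[
w:=\sum_{i,j=1}^{k}\chi_{i}\phi_{j}\otimes c_{j}(h_{ij})\in\bar A\otimes C\ .
\]

\begin{prop}\label{symmetry}
The element $w$ is a selfadjoint unitary which anticommutes with $\gamma$. For every $T$ in $A$ we have $[w,\delta(T)]\in\bar I\otimes C$.
\end{prop}

\begin{proof}
The $\chi_{i}$ are orthogonal projections with sum $1$. So the anticommutation relations give $w^{2}=\sum_{i,j}\chi_{i}\phi_{j}^{2}\otimes1=1$, and the first assertion follows.

For the second we can assume, by linearity and density, that $T$ is in $A_{g}$ and that $T=\chi_{i}T\chi_{l}$ for some $i,l$. Using \eqref{cliff} and $[\phi_{j},T]\in I$, we get
\[
[w,\delta(T)]\equiv\sum_{j}\phi_{j}T\otimes\big(c_{j}(h_{ij})-c_{j}(gh_{lj})\big)\Lambda(g)\quad\text{modulo }\bar I\otimes C\ .
\]
It remains to show that $\phi_{j}T\in I+J$ whenever $h_{ij}\ne gh_{lj}$.

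Choose $m$ such that $d_{P}(\zeta',\zeta)\le1$ for all $(z',z)$ in $\supp(T)$ with $t(z)\ge m$. Here $\zeta'$ and $\zeta$ are the Rips coordinates of $z'$ and $z$. Let $(z',z)$ be in the support of $\phi_{j}T\phi_{j}\chi_{\{t\ge m\}}$. Then $\zeta'$ and $\zeta$ have vertices $v'$ and $v$ in $Y_{j}$, and \eqref{common} gives
\[
(y(z'),v')\in W_{ij}\ ,\qquad(v',v)\in W_{jj}\ ,\qquad(y(z),v)\in W_{lj}\ .
\]
So the pairs $(y(z'),y(z))$ lie in the set $W_{ij}\circ W_{jj}\circ W_{lj}^{-1}$ of degree $h_{ij}h_{lj}^{-1}$. They also lie in a set of degree $g$, and $g\ne h_{ij}h_{lj}^{-1}$. By Lemma \ref{calculus}.\ref{c-two} their levels are bounded above. Thus $\phi_{j}T\phi_{j}\chi_{\{t\ge m\}}\in J$, and hence $\phi_{j}T\phi_{j}\in I+J$. In the $C^{*}$-algebra $A/(I+J)$ the element $\phi_{j}$ is central, so there $(\phi_{j}T)^{*}(\phi_{j}T)=T^{*}\phi_{j}T\phi_{j}=0$.
\end{proof}

\begin{rem}
The formula for $w$ has the following origin, which is not needed in the proofs. At large levels the degrees define a principal $G$-bundle on $P_{U}(Y)$ that is trivial on each of the $k$ sets $\{\phi_{j}>0\}$. If $\mathcal{L}$ is the associated bundle with fibre $C_{r}^{*}(G)$, then the $k$-th tensor power of the class $1-[\mathcal{L}]$ vanishes, and $w$ is a trivialization of it. The number $k$ comes from the freeness of the action and not from the dimension of the Rips complex. This is why bounded geometry plays no role. \hB
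\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

The following proposition will be shown in Section \ref{sec-u}.

\begin{prop}\label{unitary}
There are a coarse entourage $U_{0}$ of $Y$, an object $H'$ of $\bV(Y_{U_{0}})$, and unit vectors $\xi_{n}$ in $H'$ supported at level $n$, for all $n$ in $\Z$, with the following properties:
\begin{enumerate}
\item\label{u-p} The projection $p$ onto the closed span of the $\xi_{n}$ belongs to $\End(H')$.
\item\label{u-u} The unitary $u$ with $u\xi_{n}=\xi_{n+1}$ and $u(1-p)=1-p$ belongs to $\End(H')$.
\item\label{u-R} For infinitely many $g$ in $G$ there is a controlled contraction $R$ in $\End(H')$ with $Rp=p$ whose support has degree $g$.
\end{enumerate}
\end{prop}

We claim that the image of $[u]$ in $\pi_{1}\KX(Y)$ is not in the image of \eqref{assembly}. Suppose that it is. By Lemma \ref{dies} there are an entourage $U$, an object $H=\iota_{*}H'\oplus H''$ of $\bV(Z_{U})$, and a path $(u_{s})_{s\in[0,1]}$ of unitaries in $A=\End(H)$ with $u_{0}=1$ and $u_{1}=u$. Here $u$ is extended to $H''$ by the identity, while $p$ and the operators $R$ are extended by zero. We apply Sections \ref{sec-co} and \ref{sec-cl} to $H$.

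Since $y\circ\iota=\id$, the projection $p$ satisfies the assumption of Proposition \ref{coaction}.\ref{co-ghost}. The operator $u-1=(u-1)p$ is supported at $t=0$, so it lies in $I$. By \eqref{deltap},
\begin{equation}\label{deltau}
\delta(u)=1+(u-1)\otimes E_{0}\ .
\end{equation}
We set $E_{\pm}:=(1\pm\gamma)/2$ and consider the unitaries
\[
a_{s}:=\delta(u_{s})E_{+}+E_{-}\ ,\qquad b_{s}:=\delta(u_{s})E_{-}+E_{+}\ ,\qquad v_{s}:=a_{s}wb_{s}^{*}w
\]
in $\bar A\otimes C$. By Proposition \ref{symmetry} we have $wb_{s}w\equiv a_{s}$ modulo $\bar I\otimes C$. Hence $(v_{s})_{s}$ is a path of unitaries in $1+\bar I\otimes C$, and $v_{0}=1$. Since $E_{0}\le E_{+}$, Equation \eqref{deltau} gives $b_{1}=1$ and
\[
v_{1}=1+(u-1)\otimes E_{0}\ .
\]

We now pass to the Calkin algebra $\cQ:=B(H)/\bbK(H)$. Set $\chi_{+}:=\chi_{\{n\ge0\}}$. The subsets $\{t\le m,\ |n|\le m\}$ of $Z_{U}$ are bounded, so their characteristic functions have finite rank on $H$. This has two consequences. First, $[\chi_{+},T]\chi_{\{t\le m\}}$ has finite rank for controlled $T$, and therefore $[\chi_{+},T]$ is compact for all $T$ in $I$. Second, $T\chi_{+}$ is compact for $T$ in $I\cap J$. Thus $T\mapsto T\chi_{+}$ induces a $*$-homomorphism
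\[
\theta:\bar I\cong I/(I\cap J)\to\cQ\ .
\]
The unitaries $1+(\theta\otimes\id)(v_{s}-1)$ form a path in $\cQ\otimes C$ from $1$ to the image of
\[
V:=1+(u-1)\chi_{+}\otimes E_{0}\in B(H)\otimes C\ .
\]
The operator $1+(u-1)\chi_{+}$ is the unilateral shift on the closed span of $(\xi_{n})_{n\ge0}$ and the identity on its complement. So $V$ is an isometry with $1-VV^{*}=q\otimes E_{0}$, where $q$ is the projection onto $\C\xi_{0}$.

The algebra $C$ is a tensor product of copies of $M_{2}(\C)$ and $C_{r}^{*}(G)$. By Assumption \ref{main}.\ref{a-exact} the sequence
\[
0\to\bbK(H)\otimes C\to B(H)\otimes C\to\cQ\otimes C\to0
\]
is therefore exact. Its index map sends the class of the image of $V$ to $\pm[q\otimes E_{0}]$. That class is zero, as the path shows. Hence $[E_{0}]=0$ in $K_{0}(C)\cong K_{0}(\bbK(H)\otimes C)$. But the canonical tracial state of $C$ has the value $2^{-k}$ on $E_{0}$.

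This contradiction proves Theorem \ref{main}, up to Proposition \ref{unitary}.

\section{The ghost unitary}\label{sec-u}

We realize the Dru\c{t}u--Nowak projection on spaces of step functions, so that it acts directly on an object of $\bV(Y_{U_{0}})$.

\begin{proof}[Proof of Proposition \ref{unitary}]
Since $X$ is totally bounded, there are finite Borel partitions $\cB_{n}$ of $X$, for $n$ in $\Z$, whose mesh tends to zero as $n\to+\infty$. Let $L_{n}$ be the subspace of $L^{2}(X,\nu)$ spanned by the characteristic functions $1_{B}$ for $B$ in $\cB_{n}$, and let $Q_{n}$ be the orthogonal projection onto $L_{n}$. We set $H':=\bigoplus_{n\in\Z}L_{n}$. For each $B$ in $\cB_{n}$ of positive measure we choose a point $x_{B}$ in $B$ and place the line $\C1_{B}$ at the point $(n,x_{B})$ of $Y$. Then $H'$ is finite-dimensional over bounded subsets. We let $\xi_{n}$ be the constant function $1$ in $L_{n}$.

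We define contractions $R_{g}$, for $g$ in $G$, and $N$ on $H'$ by
\[
R_{g}f:=Q_{n}\rho(g)f\in L_{n}\ ,\qquad Nf:=Q_{n+1}f\in L_{n+1}\qquad\text{for }f\text{ in }L_{n}\ .
\]
They satisfy $R_{g}\xi_{n}=\xi_{n}$, $R_{g}^{*}=R_{g^{-1}}$ and $N\xi_{n}=\xi_{n+1}$. If the matrix entry of $R_{g}$ from $(n,x_{B})$ to $(n,x_{B'})$ is non-zero, then $B'$ meets $gB$. In this case $d(x_{B'},gx_{B})\le\diam(B')+\diam(gB)$, and the right-hand side tends uniformly to zero as $n\to+\infty$. So $\supp(R_{g})$ has degree $g$. In the same way $\supp(N)$ has degree $e$. Let $S$ be as in \eqref{gap}. By Lemma \ref{calculus}.\ref{c-ent},
\[
U_{0}:=\supp(N)\cup\bigcup_{s\in S}\supp(R_{s})
\]
is a coarse entourage of $Y$. We consider $H'$ as an object of $\bV(Y_{U_{0}})$.

The selfadjoint operator $\Delta:=\sum_{s\in S}(2-R_{s}-R_{s}^{*})$ is controlled and satisfies $\Delta p=0$. For $f=(f_{n})_{n}$ in the kernel of $p$, the inequality \eqref{gap} gives
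\[
\langle\Delta f,f\rangle=\sum_{n\in\Z}\sum_{s\in S}\|f_{n}-\rho(s)f_{n}\|^{2}\ge\kappa^{2}\|f\|^{2}\ .
\]
Thus $p$ is the spectral projection of $\Delta$ for the isolated spectral value $0$. It therefore belongs to $\End(H')$, and so does $u=Np+1-p$. This proves Assertions \ref{u-p} and \ref{u-u}.

Let $G'$ be the subgroup generated by $S$. For $g=s_{1}\cdots s_{r}$ with all $s_{i}$ in $S$, the controlled contraction $R:=R_{s_{1}}\cdots R_{s_{r}}$ satisfies $Rp=p$, and its support has degree $g$. For Assertion \ref{u-R} it remains to see that $G'$ is infinite. If it were finite, then we could choose a Borel set $B$ with $0<\nu(B)<1/|G'|$, since $\nu$ is non-atomic. The characteristic function of $G'B$ would be $S$-invariant and not almost everywhere constant, contrary to \eqref{gap}.
\end{proof}

\end{document}
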